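\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Det}{\operatorname{det}'}
\newcommand{\CP}{{\mathbb C}P^1}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title{Branched coverings of the round sphere, twists,\\ and $\det\Delta$ on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let a compact Riemann surface carry the pullback of the round metric under a meromorphic function with simple poles and simple critical points. Kalvin and Kokotov expressed the $\zeta$-regularized determinant of its Friedrichs Laplacian through the Bergman tau-function. We give a short proof of their formula. We move a critical value by rotating a small spherical cap that contains it. The metric then changes only in an annulus free of conical points, and the derivative of $\ln\Det\Delta$ is a contour integral of the Schiffer projective connection. A single residue yields both the tau-function and the factor that depends on the metric.

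\section{Introduction}

Explicit formulas for determinants of Laplacians on conical surfaces were first developed for flat metrics; see, e.g., \cite{KK-flat,HKK}. In curvature one, the basic solvable example is the sphere with two antipodal conical points~\cite{SZ}. Examples of every genus are obtained by pulling back the round metric
$$
\mathsf m=\frac{4|dz|^2}{(1+|z|^2)^2}
$$
under a meromorphic function $f:X\to\CP$.

Assume that $X$ is compact of genus $g$, and that $f$ has $N$ simple poles and $M=2N+2g-2$ simple critical points $P_1,\dots,P_M$. Such pairs $(X,f)$ form the Hurwitz space $H_{g,N}(1,\dots,1)$, a connected complex manifold with local coordinates $z_k=f(P_k)$. The metric $f^*\mathsf m$ has a conical point of angle $4\pi$ at each $P_k$. Let $\Delta$ be its Friedrichs Laplacian. Kalvin and Kokotov~\cite{KaKo} proved that
\begin{equation}\label{main}
\Det\Delta=C\,\det\Im\mathbb B\;|\tau|^2\prod_{k=1}^M(1+|z_k|^2)^{-1/4}.
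\end{equation}
Here the prime means that the zero eigenvalue is left out, $\mathbb B$ is the matrix of $b$-periods, $\tau$ is the Bergman tau-function, and $C$ is constant on the Hurwitz space. For $g=0$ we set $\det\Im\mathbb B=1$.

The proof in \cite{KaKo} works at the conical points. It uses the heat expansion of Br\"uning and Seeley, asymptotics of solutions at $P_k$, and a special singular solution of $(\Delta-\lambda)Y=0$, one of whose coefficients is evaluated at $\lambda=0$ and as $\lambda\to-\infty$. Kalvin~\cite{Ka1} extended this scheme to other metrics on the base. Recently Liou~\cite{Liou} extended it to arbitrary ramification, using boundary symplectic spaces and matrix Weyl functions. Another approach is to compare $f^*\mathsf m$ with a conformal reference metric by Kalvin's singular Polyakov formula~\cite{Ka2}. That formula rests on Burghelea--Friedlander--Kappeler gluing and on the determinant of a flat cone, and the determinant for the reference metric is needed as a further input.

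In this paper we prove \eqref{main} without any of these tools. We move $z_k$ by a \emph{twist}, that is, by a rotation of a cap around $z_k$ which is damped to the identity across an annulus. Rotations are isometries, so nothing changes near the conical points. Twists preserve area, so the Laplacians act in one Hilbert space, where they form a quadratic polynomial in the angle of the twist. Finally, the variation involves the heat kernel only through a quadratic differential which vanishes on the round sphere by symmetry. Hence the variation needs no regularization. Besides standard elliptic theory, we use Rellich's theorem on analytic families of operators, the definition of $\tau$, and Rauch's formula for $\mathbb B$. The last three are stated where they are applied.

Several of the ideas are borrowed. Cut-off translations are used to move a conical point in \cite{HKK,KaKo}, and the double cover $z=w^2$ serves as a local model in \cite{KaKo}. The closest precedents for our contour integral are the variational formulas for flat surfaces in \cite{KK-flat,HKK-M}; for smooth metrics see \cite{Fay}. The principle that a branch point moves according to a residue of the stress-energy tensor comes from conformal field theory \cite{DFMS,Kn}. The proof of Lemma~\ref{local} follows the method of Cheeger, Gromov and Taylor~\cite{CGT}. Our contribution is the use of twists of the round base, which reduces the whole problem to interior estimates.

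\section{Locality of the heat kernel and definition of $\Det\Delta$}

In this section we also allow $f$ to have double poles, so that the covering $z=w^2$ is included, as is the sphere itself.

Fix a smooth conformal metric $\mathsf m_0$ on $X$. Then $f^*\mathsf m\leq \mathrm{const}\cdot\mathsf m_0$, and both metrics have the same Dirichlet integral $\mathsf q[u]=\int_X|\nabla u|^2dA$. Below, $dA$, $\nabla$, distances and $L^2(X)$ refer to $f^*\mathsf m$. By the Poincar\'e inequality, $\mathsf q[u]+\|u\|_{L^2(X)}^2$ is equivalent to the squared norm of the usual Sobolev space $H^1(X)$. Points have zero capacity, so $C_c^\infty(X\setminus\{P_1,\dots,P_M\})$ is dense in $H^1(X)$. Thus $\Delta$ is the operator of the form $\mathsf q$ on $H^1(X)$.

The spectrum of $\Delta$ is therefore discrete, $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. The min-max principle and Weyl's law for $\mathsf m_0$ give
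\begin{equation}\label{weyl}
\lambda_j\geq cj\quad\text{for some } c>0.
\end{equation}
Let $\Phi_j$ be corresponding real orthonormal eigenfunctions. If $P$ is at distance at least $\delta$ from the conical points, with $\delta$ small, then the disc of radius $\delta$ about $P$ is a spherical cap. Interior elliptic estimates in this cap give
\begin{equation}\label{ell}
|\nabla^n\Phi_j(P)|\leq C_{n,\delta}(1+\lambda_j)^{n+1}.
\end{equation}
We write $H_t(P,Q)=\sum_je^{-t\lambda_j}\Phi_j(P)\Phi_j(Q)$ for the heat kernel.

\begin{lemma}\label{local}
Let $X$ and $\tilde X$ be two coverings as above, both satisfying \eqref{weyl}. Suppose that a disc of small radius $3\delta$ in $X$ is identified isometrically with a disc of the same radius in $\tilde X$, and let $U$ be the concentric disc of radius $\delta$. Then, as $t\to0+$:
\begin{enumerate}
\item[\rm(i)] $\int_E\bigl(H_t(Q,Q)-\tilde H_t(Q,Q)\bigr)\,dA(Q)=O(t^\infty)$ for every Borel set $E\subset U$;
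\item[\rm(ii)] if the larger disc has no conical point, then $H_t-\tilde H_t$ and all its spatial derivatives are $O(t^\infty)$ on $U\times U$.
\end{enumerate}
For a given power of $t$ and order of derivative, the constants depend only on $\delta$ and $c$.
\end{lemma}

\begin{proof}
We first check that waves travel with speed at most one. Let $u(s)=\cos(s\sqrt\Delta)u_0$, where $u_0$ is real, smooth, and compactly supported in $U$ away from the conical points. Let $d$ be the distance to $U$ and let $a>0$. Multiplication by the Lipschitz function $e^{ad}$ preserves $H^1(X)$, and $|\nabla d|\leq1$. Hence
$$
\frac d{ds}\int_Xe^{a(d-s)}\bigl(u_s^2+|\nabla u|^2\bigr)dA
=-a\int_Xe^{a(d-s)}\bigl(u_s^2+|\nabla u|^2+2u_s\nabla d\cdot\nabla u\bigr)dA\leq0.
$$
At $s=0$ the weighted energy does not depend on $a$. Letting $a\to\infty$, we find that $u_s$, and hence $u$, vanishes where $d>s\geq0$. So for $|s|\leq\delta$ the wave stays compactly inside the common disc and solves the wave equation on $\tilde X$ as well. By uniqueness and density, $\cos(s\sqrt\Delta)$ and $\cos(s\sqrt{\tilde\Delta})$ agree on $L^2(U)$ for $|s|\leq\delta$.

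Take $\eta\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$, and write
$$
e^{-t\lambda}=\frac1{\sqrt{4\pi t}}\int_{\mathbb R}\eta(s)e^{-s^2/4t}\cos(s\sqrt\lambda)\,ds+F_t(\lambda).
$$
The remainder $F_t$ is the same integral with $1-\eta$ in place of $\eta$. Integration by parts gives $|F_t(\lambda)|\leq C_{n,\delta}\,t^n(1+\lambda)^{-n}$ for all $n$, all $\lambda\geq0$ and $0<t\leq1$. The first term defines the same operator on $L^2(U)$ for both surfaces. Therefore, on $U\times U$,
$$
H_t-\tilde H_t=\sum_jF_t(\lambda_j)\,\Phi_j\otimes\Phi_j-\sum_jF_t(\tilde\lambda_j)\,\tilde\Phi_j\otimes\tilde\Phi_j .
$$
Now (i) follows from \eqref{weyl}, and (ii) follows from \eqref{weyl} and \eqref{ell}.
\end{proof}

\begin{lemma}\label{trace}
As $t\to0+$, we have $\Tr e^{-t\Delta}=N/t+N/3-M/8+O(t)$.
\end{lemma}

\begin{proof}
Let $K_1(t)$ and $K_2(t)$ be the heat traces of the sphere and of its double cover $z=w^2$. On the diagonal, the heat kernel of the sphere equals $K_1(t)/4\pi$. We integrate $H_t(Q,Q)-K_1(t)/4\pi$ over $X$ and apply Lemma~\ref{local}(i). Up to $O(t^\infty)$, the complement of small discs about the conical points contributes nothing, and each disc contributes the same amount as a disc about a conical point of the double cover. The area of $X$ is $4\pi N$, while the double cover has area $8\pi$ and two conical points. Hence
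\begin{equation}\label{compare}
\Tr e^{-t\Delta}-NK_1(t)=\tfrac M2\bigl(K_2(t)-2K_1(t)\bigr)+O(t^\infty).
\end{equation}

The spectrum of the double cover is well known; cf.~\cite{SZ}. Its metric is $dr^2+\sin^2r\,d\theta^2$ with $\theta\in\mathbb R/4\pi\mathbb Z$. Separation of variables gives the eigenfunctions
$$
e^{ip\theta/2}(\sin r)^{|p|/2}\,C_\ell^{(|p|+1)/2}(\cos r),\qquad p\in\mathbb Z,\quad \ell=0,1,2,\dots,
$$
where $C_\ell^\mu$ are the Gegenbauer polynomials. They lie in $H^1$ and are complete by the Weierstrass theorem. Their eigenvalues are $(n^2-1)/4$ with $n=2\ell+|p|+1$, so each $n\geq1$ occurs $n$ times. The odd values of $n$ give the spectrum of the sphere. By the Euler--Maclaurin formula,
$$
K_2(t)=\sum_{n\geq1}ne^{-t(n^2-1)/4}=\frac2t+\frac5{12}+O(t),\qquad K_1(t)=\frac1t+\frac13+O(t).
$$
Substitution into \eqref{compare} finishes the proof.
\end{proof}

By Lemma~\ref{trace}, the function
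$$
\zeta(s)=\sum_{j\geq1}\lambda_j^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\bigl(\Tr e^{-t\Delta}-1\bigr)\,dt
$$
continues holomorphically to a neighbourhood of $s=0$. We set $\Det\Delta=e^{-\zeta'(0)}$. For two coverings with the same $N$ and $M$, the heat traces differ by $O(t)$ as $t\to0+$. Since $1/\Gamma(s)=s+O(s^2)$, we obtain
\begin{equation}\label{ratio}
\ln\Det\tilde\Delta-\ln\Det\Delta=-\int_0^\infty\bigl(\Tr e^{-t\tilde\Delta}-\Tr e^{-t\Delta}\bigr)\frac{dt}t .
\end{equation}

\section{Heat kernel and the Schiffer projective connection}

Fix a canonical basis $a_\ell,b_\ell$ of cycles on $X$. Let $v_1,\dots,v_g$ be the holomorphic differentials with $\oint_{a_\ell}v_m=\delta_{\ell m}$, so that $\mathbb B_{\ell m}=\oint_{b_\ell}v_m$. Let $W(P,Q)$ be the canonical symmetric bidifferential. Its only singularity is a double pole on the diagonal, its $a$-periods vanish, and $\oint_{b_\ell}W(\cdot,Q)=2\pi i\,v_\ell(Q)$. The Schiffer bidifferential is
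\begin{equation}\label{schiffer}
\mathcal S(P,Q)=W(P,Q)-\pi\sum_{\ell,m}(\Im\mathbb B)^{-1}_{\ell m}\,v_\ell(P)v_m(Q).
\end{equation}
In a local parameter $x$, the Schiffer projective connection $S_{Sch}$ is defined by
$$
\mathcal S=\Bigl(\frac1{(x-x')^2}+\frac16S_{Sch}(x)+o(1)\Bigr)dx\,dx',\qquad x'\to x .
$$
The same expansion of $W$ defines the Bergman projective connection $S_B$. Under a change of parameter,
\begin{equation}\label{change}
S_{Sch}(z)=S_{Sch}(x)\Bigl(\frac{dx}{dz}\Bigr)^2+\{x,z\},
\end{equation}
where $\{x,z\}$ is the Schwarzian derivative.

Away from the poles and critical points of $f$ we use $z=f(P)$ as the local parameter, and put
$$
T_t(P)=\sum_je^{-t\lambda_j}\bigl(\partial_z\Phi_j(P)\bigr)^2=\partial_z\partial_{z'}H_t(z,z')\big|_{z'=z}.
$$

\begin{lemma}\label{stress}
Let $P$ be a point with $f(P)\neq\infty$ at distance at least $3\delta$ from the conical points. Then $|T_t(P)|\leq Ce^{-ct/2}$ for all $t>0$, where $C$ depends only on $\delta$ and $c$. Moreover,
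\begin{equation}\label{intT}
\int_0^\infty T_t(P)\,dt=-\frac1{24\pi}S_{Sch}(z).
\end{equation}
\end{lemma}

\begin{proof}
We mark objects on the round sphere with a tilde, and use $f$ to identify a disc about $P$ with a cap. The quadratic differential $\tilde T_t\,dz^2$ is invariant under rotations. A quarter turn about a point reverses the sign of its value at that point, so $\tilde T_t=0$. Thus
$$
T_t=\partial_z\partial_{z'}(H_t-\tilde H_t)\big|_{z'=z}.
$$
The bound on $T_t$ now follows from Lemma~\ref{local}(ii) for $t\leq1$, and from \eqref{weyl} and \eqref{ell} for $t\geq1$.

Let $G$ be the Green function of $\Delta$, that is, the kernel of $\int_0^\infty(e^{-t\Delta}-\Pi)\,dt$, where $\Pi$ is the orthogonal projection onto the constants. The same estimates show that near $(P,P)$ the integral
$$
G-\tilde G=\int_0^\infty\Bigl(H_t-\tilde H_t-\frac1{4\pi N}+\frac1{4\pi}\Bigr)dt
$$
converges with all derivatives. Hence the left side of \eqref{intT} equals $\partial_z\partial_{z'}(G-\tilde G)|_{z'=z}$. Since $\tilde{\mathcal S}=(z-z')^{-2}dz\,dz'$, it remains to apply to both surfaces the classical identity (cf.~\cite{Fay})
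\begin{equation}\label{green}
-4\pi\,\partial_P\partial_QG(P,Q)=\mathcal S(P,Q).
\end{equation}

We recall its proof. Let $G_0$ be the Green function of $\mathsf m_0$. If $h\in L^2(X)$ has mean zero, then $\int G_0(\cdot,Q)h(Q)\,dA(Q)$ lies in $H^1(X)$. By conformal invariance of $\mathsf q$, it solves $\Delta u=h$. So $G-G_0$ is the sum of a function of $P$ and a function of $Q$, and we may replace $G$ by $G_0$ in \eqref{green}.

Fix $Q$ and a local parameter $y$ near $Q$. The function $u=-4\pi\,\partial_{y(Q)}G_0(\cdot,Q)$ is single-valued, and it is harmonic except for the pole $-1/(y-y(Q))$. Therefore
$$
du=W(\cdot,Q)+\sum_\ell(\alpha_\ell v_\ell+\beta_\ell\bar v_\ell)
$$
for some vectors $\alpha$ and $\beta$, where differentials at $Q$ are evaluated in the parameter $y$. All periods of $du$ vanish. The $a$-periods give $\beta=-\alpha$, and then the $b$-periods give $2\pi i\,v(Q)+2i(\Im\mathbb B)\alpha=0$. By \eqref{schiffer}, the $(1,0)$-part of $du$ is $\mathcal S(\cdot,Q)$, which is \eqref{green}.
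\end{proof}

\section{Twisting around a conical point}\label{twists}

Fix $k$. Let $D\subset\mathbb C$ be a closed spherical cap with $z_k$ in its interior, not necessarily at its centre. Let $\hat D$ be the component of $f^{-1}(D)$ containing $P_k$. We take $D$ so small that $\hat D$ contains no other critical point. Then $\hat D$ is a double cover of $D$ with global parameter $x=\sqrt{z-z_k}$.

Let $(r,\theta)$ be positively oriented geodesic polar coordinates about the centre of $D$. Write $D=\{r\leq r_2\}$ and choose $r_1$ with $r(z_k)<r_1<r_2$. Let $\chi(r)$ be a smooth function equal to $1$ for $r\leq r_1$ and to $0$ for $r\geq r_2$. For $\ep\in\mathbb R$ define
$$
\phi_\ep(r,\theta)=(r,\theta+\ep\chi(r)),\qquad
f_\ep=\phi_\ep\circ f\ \text{ on }\hat D,\qquad f_\ep=f\ \text{ on }X\setminus\hat D .
$$
Near $z_k$ the map $\phi_\ep$ is the rotation $R_\ep:\theta\mapsto\theta+\ep$. Give $X$ the complex structure in which $f_\ep$ is holomorphic. We obtain a path in $H_{g,N}(1,\dots,1)$, which we call a \emph{twist}. Along it $z_k(\ep)=R_\ep(z_k)$, and the other coordinates are constant. Let $\Delta_\ep$ be the Friedrichs Laplacian of $f_\ep^*\mathsf m$.

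The rotations $R_\ep$ are M\"obius maps, so $V(z)=\partial_\ep R_\ep(z)|_{\ep=0}$ is holomorphic. For $r_1\leq r\leq r_2$, let $\gamma_r\subset\hat D$ be the preimage of the circle of radius $r$. It winds once around $P_k$, and we orient it positively.

\begin{lemma}\label{heatvar}
For $\ep$ in a bounded interval, \eqref{weyl} holds for $\Delta_\ep$ with a common constant $c$. For each $t>0$ the function $\ep\mapsto\Tr e^{-t\Delta_\ep}$ is continuously differentiable, and
\begin{equation}\label{dtrace}
\frac d{d\ep}\Tr e^{-t\Delta_\ep}=4t\int_{r_1}^{r_2}\chi'(r)\,\Im\Bigl(\oint_{\gamma_r}V(z)\,T_t\,dz\Bigr)dr,
\end{equation}
where $z=f_\ep$ and $T_t$ is computed for $\Delta_\ep$.
\end{lemma}

\begin{proof}
The metric $f_\ep^*\mathsf m$ coincides with $f^*\mathsf m$ outside the annulus $\mathcal A=\bigcup_r\gamma_r$. On $\mathcal A$, in the coordinates $(r,\theta)$ lifted by $f$, it equals $dr^2+\sin^2r\,(d\theta+\ep\chi'\,dr)^2$. So $dA$ does not depend on $\ep$, and the part of the Dirichlet integral $\mathsf q_\ep[u]$ that comes from $\mathcal A$ is
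$$
\int_{\mathcal A}\Bigl(|u_r-\ep\chi'u_\theta|^2+\frac{|u_\theta|^2}{\sin^2r}\Bigr)dA .
$$
With a dot denoting $d/d\ep$, we have
\begin{equation}\label{dq}
\dot{\mathsf q}_\ep[u]=-2\Re\int_{\mathcal A}\chi'\,(u_r-\ep\chi'u_\theta)\,\bar u_\theta\,dA,
\qquad |\dot{\mathsf q}_\ep[u]|\leq\kappa\,\mathsf q_\ep[u],\quad\kappa=\max|\chi'| .
\end{equation}

Thus $\Delta_\ep=\Delta+\ep L_1+\ep^2L_2$, where $L_1$ and $L_2$ are second order differential operators with smooth coefficients supported in $\mathcal A$. By interior regularity they are $\Delta$-bounded, and the domain of $\Delta_\ep$ does not depend on $\ep$. So $\Delta_\ep$ is a selfadjoint holomorphic family of type (A) with compact resolvent. Rellich's theorem \cite[Ch.~VII, Thm.~3.9]{Kato} states that the eigenvalues $\lambda_j(\ep)$ of such a family, and a complete orthonormal system of eigenfunctions $\Phi_j(\ep)$, can be chosen analytic in $\ep\in\mathbb R$. We number them as before at $\ep=0$.

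Differentiating the eigenvalue equation gives $\dot\lambda_j=\dot{\mathsf q}_\ep[\Phi_j]$. Hence $|\dot\lambda_j|\leq\kappa\lambda_j$ and $\lambda_j(\ep)\geq e^{-\kappa|\ep|}\lambda_j(0)$. This proves the first assertion. It also shows that the differentiated series
\begin{equation}\label{series}
\frac d{d\ep}\Tr e^{-t\Delta_\ep}=-t\sum_je^{-t\lambda_j}\,\dot{\mathsf q}_\ep[\Phi_j]
\end{equation}
converges locally uniformly in $\ep$. The sum over each eigenspace is the trace of a Hermitian form, so we may compute it in a real orthonormal basis.

Since $\phi_{\ep+\ep'}=\phi_{\ep'}\circ\phi_\ep$, it suffices to check \eqref{dtrace} at $\ep=0$. The vector field $\partial_\theta$ equals $V\partial_z+\bar V\partial_{\bar z}$, and $\sin r\,\partial_r$ is obtained from it by a clockwise quarter turn. So for real $u$,
$$
u_\theta=2\Re(Vu_z),\qquad \sin r\;u_r=2\Im(Vu_z),\qquad \sin r\;u_ru_\theta=2\Im(V^2u_z^2).
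$$
We have $dA=\sin r\,dr\,d\theta$, and $dz=V\,d\theta$ along $\gamma_r$. Thus \eqref{dq} becomes
$$
\dot{\mathsf q}_0[u]=-4\int_{r_1}^{r_2}\chi'(r)\,\Im\Bigl(\oint_{\gamma_r}Vu_z^2\,dz\Bigr)dr .
$$
Insert this into \eqref{series}. The sum and the integrals can be interchanged by \eqref{weyl} and \eqref{ell}, and \eqref{dtrace} follows.
\end{proof}

\section{Variation of $\ln\Det\Delta$ under a twist}

From now on, $S_{Sch}(P_k)$, $S_B(P_k)$ and $v_\ell(P_k)$ denote values at $x=0$ in the parameter $x=\sqrt{z-z_k}$.

\begin{proposition}\label{var}
Along a twist, $\ln\Det\Delta_\ep$ is differentiable and
\begin{equation}\label{varfla}
\frac d{d\ep}\ln\Det\Delta_\ep=-\frac16\Re\bigl(S_{Sch}(P_k)\,\dot z_k\bigr)-\frac14\,\frac d{d\ep}\ln(1+|z_k|^2).
\end{equation}
\end{proposition}

\begin{proof}
The distance from the annulus $\mathcal A$ to the conical points is positive and independent of $\ep$. By Lemmas~\ref{stress} and~\ref{heatvar}, $t^{-1}\frac d{d\ep}\Tr e^{-t\Delta_\ep}$ is therefore bounded by $Ce^{-ct/2}$, locally uniformly in $\ep$. So we may differentiate \eqref{ratio} under the integral sign. Using \eqref{dtrace} and \eqref{intT}, we get
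$$
\frac d{d\ep}\ln\Det\Delta_\ep=\frac1{6\pi}\int_{r_1}^{r_2}\chi'(r)\,\Im\Bigl(\oint_{\gamma_r}V(z)S_{Sch}(z)\,dz\Bigr)dr .
$$
The form $V(z)S_{Sch}(z)\,dz$ is holomorphic in $\hat D\setminus\{P_k\}$, and $\int\chi'\,dr=-1$. Hence
\begin{equation}\label{res}
\frac d{d\ep}\ln\Det\Delta_\ep=-\frac13\,\Re\,\Res_{P_k}V(z)S_{Sch}(z)\,dz .
\end{equation}

For $z=z_k+x^2$ we have $\{x,z\}=\frac38x^{-4}$. By \eqref{change},
$$
V(z)S_{Sch}(z)\,dz=\bigl(V(z_k)+V'(z_k)x^2+O(x^4)\bigr)\Bigl(\frac{S_{Sch}(x)}{2x}+\frac3{4x^3}\Bigr)dx ,
$$
so the residue is $\frac12S_{Sch}(P_k)V(z_k)+\frac34V'(z_k)$. Here $V(z_k)=\dot z_k$. Since $R_\ep$ preserves $\mathsf m$, we have
$$
|R_\ep'(z)|=\frac{1+|R_\ep(z)|^2}{1+|z|^2}.
$$
Differentiating the logarithm at $\ep=0$ gives $\Re V'(z_k)=\frac d{d\ep}\ln(1+|z_k|^2)$. Now \eqref{res} turns into \eqref{varfla}.
\end{proof}

We pass to the universal cover of the Hurwitz space, where the basis of cycles can be chosen continuously. The Bergman tau-function is the nonvanishing holomorphic function defined, up to a constant factor, by the first of the following equations. The second is Rauch's formula for the holomorphic matrix function $\mathbb B$. For both see \cite[\S1 and \S2.1]{KK-tau}:
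$$
\partial_{z_k}\ln\tau=-\frac1{12}S_B(P_k),\qquad \partial_{z_k}\mathbb B_{\ell m}=\pi i\,v_\ell(P_k)v_m(P_k).
$$
Rauch's formula gives $\partial_{z_k}\ln\det\Im\mathbb B=\frac\pi2\sum_{\ell,m}(\Im\mathbb B)^{-1}_{\ell m}v_\ell(P_k)v_m(P_k)$. By \eqref{schiffer}, it follows that
\begin{equation}\label{tau}
\partial_{z_k}\ln\bigl(\det\Im\mathbb B\;|\tau|^2\bigr)=-\frac1{12}S_{Sch}(P_k).
\end{equation}

\begin{theorem}[Kalvin--Kokotov]
There is a constant $C>0$ such that, for all $(X,f)\in H_{g,N}(1,\dots,1)$, the Friedrichs Laplacian of $f^*\mathsf m$ satisfies
$$
\Det\Delta=C\,\det\Im\mathbb B\;|\tau|^2\prod_{k=1}^M(1+|z_k|^2)^{-1/4}.
$$
In particular, $\Det\Delta$ is a smooth function on the Hurwitz space, and
\begin{equation}\label{system}
\partial_{z_k}\ln\Det\Delta=-\frac1{12}S_{Sch}(P_k)-\frac14\,\frac{\bar z_k}{1+|z_k|^2},\qquad k=1,\dots,M.
\end{equation}
\end{theorem}

\begin{proof}
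By Proposition~\ref{var} and \eqref{tau}, the function
$$
\Psi=\ln\Det\Delta-\ln\bigl(\det\Im\mathbb B\;|\tau|^2\bigr)+\frac14\sum_{k=1}^M\ln(1+|z_k|^2)
$$
is constant along every twist. In a small coordinate neighbourhood, any two positions of $z_k$ are joined by a twist: take a small cap centred at their spherical midpoint and let $\ep$ run from $0$ to $\pi$. Changing the coordinates one at a time, we see that $\Psi$ is locally constant. By connectedness it is constant. The system \eqref{system} follows by differentiation and \eqref{tau}.
\end{proof}

\begin{remark}
The exponent $-1/4$ is $-1/3$ times the coefficient $3/4$ in the residue, and this coefficient comes from the Schwarzian derivative alone. For $z=z_k+x^n$ one has $\{x,z\}=\frac12(1-n^{-2})x^{-2n}$, and $3/4$ is replaced by $\frac12(n-n^{-1})$. This agrees with the exponent $-\frac16(n-n^{-1})$ found by Liou~\cite{Liou} for a ramification point of index $n$.
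\end{remark}

\begin{thebibliography}{99}

\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

\bibitem{DFMS} L.~Dixon, D.~Friedan, E.~Martinec, S.~Shenker, The conformal field theory of orbifolds, Nuclear Phys. B 282 (1987), 13--73.

\bibitem{Fay} J.~Fay, Kernel functions, analytic torsion, and moduli spaces, Mem. Amer. Math. Soc. 96 (1992), no.~464.

\bibitem{HKK-M} L.~Hillairet, V.~Kalvin, A.~Kokotov, Spectral determinants on Mandelstam diagrams, Comm. Math. Phys. 343 (2016); arXiv:1312.0167.

\bibitem{HKK} L.~Hillairet, V.~Kalvin, A.~Kokotov, Moduli spaces of meromorphic functions and determinant of the Laplacian, Trans. Amer. Math. Soc. 370 (2018), 4559--4599.

\bibitem{Ka1} V.~Kalvin, On determinants of Laplacians on compact Riemann surfaces equipped with pullbacks of conical metrics by meromorphic functions, J. Geom. Anal. 29 (2019); arXiv:1712.05405.

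\bibitem{Ka2} V.~Kalvin, Polyakov--Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities, J. Funct. Anal. 280 (2021); arXiv:1910.00104.

\bibitem{KaKo} V.~Kalvin, A.~Kokotov, Metrics of constant positive curvature with conical singularities, Hurwitz spaces, and $\det\Delta$, Int. Math. Res. Not. (2019); arXiv:1612.08660.

\bibitem{Kato} T.~Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

\bibitem{Kn} V.~G.~Knizhnik, Analytic fields on Riemann surfaces. II, Comm. Math. Phys. 112 (1987), 567--590.

\bibitem{KK-tau} A.~Kokotov, D.~Korotkin, Isomonodromic tau-function of Hurwitz Frobenius manifolds and its applications, Int. Math. Res. Not. (2006); arXiv:math-ph/0310008.

\bibitem{KK-flat} A.~Kokotov, D.~Korotkin, Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray--Singer formula, J. Differential Geom. 82 (2009); arXiv:math/0405042.

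\bibitem{Liou} J.-M.~Liou, Spectral geometry of Hurwitz spaces with arbitrary ramification, preprint (2026), arXiv:2609.19604.

\bibitem{SZ} M.~Spreafico, S.~Zerbini, Spectral analysis and zeta determinant on the deformed spheres, Comm. Math. Phys. 273 (2007), 677--704.

\end{thebibliography}
\end{document}
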